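\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\wc}{\rightsquigarrow}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\1}{\mathds{1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\tnu}{\widetilde{\nu}_n}
\newcommand{\bnu}{\overline{\nu}_n}
\DeclareMathOperator{\oh}{o}
\DeclareMathOperator{\Oh}{O}
\DeclareMathOperator{\EE}{\mathsf{E}}
\DeclareMathOperator{\PP}{\mathsf{P}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1.}\quad}

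\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\title{The empirical angular measure in arbitrary dimension:\\ asymptotic expansion and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit distribution of the rank-based empirical angular measure, and its asymptotic expansion, have so far been available for bivariate extremes only. We establish both in every dimension and for every $L^p$-norm, uniformly over general classes of sets or functions on the sphere. The sets may reach the boundary of the sphere, the angular density may be unbounded, and lower-dimensional faces may carry mass. Convergence in total variation is not required. For polytopes, we show that a differentiability condition on the angular measure is sufficient for weak convergence. We also show that it is necessary, provided that the measure is not concentrated on a hyperplane and that one stays away from the points where two coordinates vanish. Neither proviso can be dropped. In dimension two it follows that, complete tail dependence apart, the classical smoothness assumption cannot be weakened.
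\end{abstract}

\section{Introduction and background}
\label{sec:intro}

Let $X=(X_1,\ldots,X_d)$, $d\ge2$, be a random vector with continuous marginal distribution functions $F_1,\ldots,F_d$. The dependence between its components, given that one of them is large, is a property of the copula, and to first order it is described by a finite measure on the unit sphere. We study the sampling error of the usual rank-based estimator of this measure. Nothing beyond continuity is asked of the margins.

\head{Regular variation}
Put $Z_j:=1/(1-F_j(X_j))$. We assume throughout that $t^{-1}\PP[tZ\in\cdot\,]$ converges vaguely on $[0,\infty]^d\setminus\{0\}$ to a measure $\nu$ as $t\downarrow0$. This \emph{exponent measure} lives on $[0,\infty)^d\setminus\{0\}$, is homogeneous of order $-1$, and satisfies $\nu(z_j\ge y)=1/y$; see \cite[Chapter~5]{resnick}.

\head{Angular measure}
Fix $p\in[1,\infty]$. We write $\|\cdot\|$ for the $L^p$-norm and $|\cdot|$ for the maximum norm on $\R^d$, and use polar coordinates $z=r\theta$, with $r=\|z\|$ and $\theta\in\Sp:=\{\theta\in[0,\infty)^d:\|\theta\|=1\}$. Functions on $\Sp$ are extended to be constant along rays, sets are identified with their indicators, and $\mu(f):=\int f\d\mu$. For an interval $I$ and a function $\phi$ on $\Sp$, the function $z\mapsto\1_I(r)\phi(\theta)$ is written $\1_I\phi$. The \emph{angular measure} $\Phi$ is determined by
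\[
\nu(\1_I\phi)=\nu_{-1}(I)\,\Phi(\phi),\qquad \nu_{-1}(\mathrm{d}r):=r^{-2}\d r .
\]
Its total mass is at most $d$. It is the weak limit, as $t\downarrow0$, of the measures
\[
\Phi_t(\phi):=t^{-1}\EE\bigl[\phi(Z)\1\{\|Z\|\ge1/t\}\bigr].
\]

\head{Empirical angular measure}
Take $n$ independent copies of $X$, and let $R_{ij}$ be the rank of the $j$th component of the $i$th copy within its margin. Let $k=k(n)$ be an \emph{intermediate sequence}: $k\to\infty$ and $k/n\to0$. The estimator is
\[
\hPhi(f):=\frac1k\sum_{i=1}^n f(\widehat Y_i)\,\1\{\|\widehat Y_i\|\ge1\},\qquad \widehat Y_{ij}:=\frac{k}{n+1-R_{ij}}.
\]
Let $Y_1,\ldots,Y_n$ be the corresponding unobservable copies of $(k/n)Z$, and put
\[
\kappa:=k^{-1/2},\quad \nu_n:=\tfrac nk\PP[Y_1\in\cdot\,],\quad \tnu:=\tfrac1k\textstyle\sum_{i}\delta_{Y_i},\quad W_n:=\sqrt k\,(\tnu-\nu_n).
\]

\head{Asymptotic distribution theory}
For $d=2$, weak convergence of $\sqrt k(\hPhi-\Phi)$, indexed by the arcs $\{\arctan(z_1/z_2)\le\vartheta\}$, was proved by Einmahl, de Haan and Piterbarg \cite{EHP} for $p=\infty$. Einmahl and Segers \cite{ES} treated all $p$ and, on a restricted range of $\vartheta$, allowed for atoms at the endpoints. Lhaut and Segers \cite[Theorem~2]{LS} strengthened weak convergence to an asymptotic expansion, and theirs is the result we extend. It has two hypotheses. The first concerns the image $\Lambda$ of $\nu$ under $z\mapsto(1/z_1,1/z_2)$:
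\begin{equation}
\label{eq:LS}
\text{$\Lambda$ has no mass at infinity and has a density $\lambda$ continuous on $[0,\infty)^2\setminus\{0\}$.}
\end{equation}
The second is that $\nu_n-\nu$ be $\oh(\kappa)$ in total variation away from the origin.

For $d\ge3$, consistency is known \cite{JW}, as are concentration bounds for sets that stay away from the boundary of $\Sp$ \cite{CJLSS}. The limit distribution is described as unknown in \cite{CJLSS,LS2}, and we know of no later solution. For example, the rank-based central limit theorem in \cite[Theorem~S1]{QZ} takes a Gaussian limit for the rank-based tail measure as a hypothesis. Linearizations in any dimension do exist for the empirical stable tail dependence function \cite{EKS,BCEV}, but they involve only sets whose boundaries are parallel to the coordinate hyperplanes.

\head{Assumptions}
We regard the rank transformation as a small random rescaling of the coordinates, and state our conditions in terms of such rescalings. Let $\cF$ be a class of Borel functions $f:\Sp\to[0,1]$. For $a\in\R^d$, put
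\[
e^az:=(e^{a_1}z_1,\ldots,e^{a_d}z_d),\qquad f_a(z):=f(e^az).
\]
Adding a multiple of $\one=(1,\ldots,1)$ to $a$ does not change $f_a$. Fix a small $\eps_0\in(0,1)$ and choose uniformly bounded Borel functions $f_{a,\eps}$ on $\Sp$, the \emph{oscillation bounds}, such that
\begin{equation}
\label{eq:osc}
f_{a,\eps}\ge\sup_{|b-a|\le\eps}|f_b-f_a|,\qquad |a|\le\eps_0,\quad 0<\eps\le\eps_0 .
\end{equation}
With $f$ ranging over $\cF$, define
\[
\cF_\eps:=\{f_a-f:|a|\le\eps\}\cup\{f_{a,\eps}:|a|\le\eps_0\}\quad(0<\eps\le\eps_0),\qquad \cF_1:=\{f,f^2\},
\]
and let $\cF^+$ be the union of these classes.

\begin{assumption}[Complexity]
\label{ass:ent}
The integral $\cJ(\delta):=\int_0^\delta\sup_Q\sqrt{1+\log N(u,\cF^+,L_2(Q))}\d u$ is finite, where $N$ is the covering number and $Q$ runs through the finitely supported probability measures.
\end{assumption}

All classes are taken to be suitably measurable in the sense of \cite[Section~2.3]{VW}. In our examples this is automatic, since they are indexed in a jointly measurable way by Borel subsets of a Euclidean space. Weak convergence ($\wc$) and asymptotic tightness are as in \cite{VW}, and probabilities are outer ones where needed.

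Let $\TT:=\{\theta\in\Sp:\theta_i=\theta_j=1\text{ for some }i\ne j\}$. This set is empty unless $p=\infty$.

\begin{assumption}[Smoothness]
\label{ass:smooth}
There are a constant $L$ and finite signed measures $\mu_{f,j}$ on $\Sp$ such that the following hold. In (b) and (c), $a\in\R^d$ and $g\in C(\Sp)$ are arbitrary but fixed, $\eps\downarrow0$, and the remainders are uniform in $f\in\cF$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\Phi(f_{a,\eps})\le L\eps$ for all $f\in\cF$, $|a|\le\eps_0$ and $0<\eps\le\eps_0$;
\item $\Phi\bigl(g\,(f_{\eps a,\eps}-f_{0,\eps})\bigr)=\oh(\eps)$;
\item $\Phi\bigl(g\,(f_{\eps a}-f)\bigr)=\eps\sum_ja_j\mu_{f,j}(g)+\oh(\eps)$;
\item $\Phi(f\1_\TT)=0$ for all $f\in\cF$.
\end{enumerate}
\end{assumption}

By (a) and (c), the total variation of $\mu_{f,j}$ is at most $L$. Some regularity of $f$ is unavoidable, since $\hPhi$ is always concentrated on the countable set of rational directions. Simple sufficient conditions are given in Section~\ref{sec:main}.

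Call a function on $\Sp$ \emph{smooth} if it is a $C^\infty(\R^{d-1})$ function of $s(z):=(z_1,\ldots,z_{d-1})/\sum_jz_j$. Fix $r_0\in[1/2,1)$ and put $J_q:=[2^qr_0,2^{q+1}r_0)$ for $q\ge0$. Note that $\nu_{-1}(J_q)\le2^{-q}$.

\begin{assumption}[Bias]
\label{ass:bias}
For every smooth $g$ there are $\delta_n\to0$ and $b_{n,q}\ge0$, with $\sqrt k\sum_qb_{n,q}\to0$, such that
\[
|(\nu_n-\nu)(\1_I\,g\phi)|\le b_{n,q}+\delta_n\,\eps\,\nu_{-1}(I)
\]
for all $q\ge0$, all intervals $I\subseteq J_q$, all $\eps\in(0,\eps_0]\cup\{1\}$ and all $\phi\in\cF_\eps$.
\end{assumption}

No rate is imposed on $\delta_n$, which will allow for arbitrary intermediate sequences. The assumption holds with $\delta_n=0$ if $\sqrt k\,\beta_n(g\cF^+)\to0$ for all smooth $g$, where
\[
\beta_n(\cH):=\sum_{q\ge0}\,\sup_{I\subseteq J_q}\,\sup_{\phi\in\cH}|(\nu_n-\nu)(\1_I\phi)|.
\]
Since $\nu_n(\1_{[\rho,\infty)}\phi)=\rho^{-1}\Phi_{k/(n\rho)}(\phi)$, a class $\cH$ of functions bounded by one satisfies
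\begin{equation}
\label{eq:beta}
\beta_n(\cH)\le\min\Bigl\{8\sup_{t\le2k/n}\,\sup_{\phi\in\cH}|\Phi_t(\phi)-\Phi(\phi)|,\ \ |\nu_n-\nu|(r\ge r_0)\Bigr\}.
\end{equation}
So total variation suffices, as in \cite{EHP,ES,LS}. It is also enough to control $\Phi_t-\Phi$ on the classes $g\cF^+$ alone, and $Z$ need not have a density.

\head{Outline}
Section~\ref{sec:main} contains the expansion, conditions under which it applies, and the converse. The expansion is proved in Section~\ref{sec:proof}, and the other results in the supplement.

\section{Main results and applications}
\label{sec:main}

An expansion into a sum of independent terms gives the limit law of $\hPhi$ jointly with that of any other asymptotically linear statistic. This is what goodness-of-fit tests with estimated parameters require \cite{LS,LS2}. In our expansion, the ranks enter through $B_n=(B_{1n},\ldots,B_{dn})$, where
\[
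B_{jn}(y):=y\,W_n(z_j\ge y)\quad(y>0),\qquad B_{jn}(0):=0.
\]
Thus $B_{jn}(y)=y\,w_{jn}(1/y)$ is the time inversion of the marginal tail empirical process $w_{jn}$ of \cite{LS}. Let $W$ be the centred Gaussian process with $\EE[W(F)W(F')]=\nu(FF')$. Each process $B_j(y):=yW(z_j\ge y)$ is a standard Brownian motion.

Put $\pi_j(\theta):=\theta_j^p$ if $p<\infty$ and $\pi_j(\theta):=\1\{\theta_j=1\}$ if $p=\infty$. For $h:[0,\infty)\to\R^d$, let $D_f(h):=D_{f,1}(h)+D_{f,2}(h)$, where
\begin{align*}
D_{f,1}(h)&:=\sum_{j=1}^d\int_\Sp\int_1^\infty h_j(r\theta_j)\,\frac{\mathrm{d}r}{r^2}\d\mu_{f,j}(\theta),\\
D_{f,2}(h)&:=\sum_{j=1}^d\int_\Sp f(\theta)\,\pi_j(\theta)\,h_j(\theta_j)\d\Phi(\theta).
\end{align*}

\begin{theorem}[Asymptotic expansion in arbitrary dimension]
\label{thm:main}
Let $d\ge2$ and $p\in[1,\infty]$. Under Assumptions~\ref{ass:ent}--\ref{ass:bias},
\[
\sup_{f\in\cF}\Bigl|\sqrt k\bigl(\hPhi(f)-\Phi_{k/n}(f)\bigr)-E_n(f)\Bigr|=\oh_{\PP}(1),\qquad E_n(f):=W_n(\1_{[1,\infty)}f)-D_f(B_n).
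\]
Moreover, $E_n$ converges weakly in $\ell^\infty(\cF)$ to the tight, centred Gaussian process $f\mapsto W(\1_{[1,\infty)}f)-D_f(B)$. If Assumption~\ref{ass:bias} holds with $\delta_n=0$, then $\Phi_{k/n}$ may be replaced by $\Phi$.
\end{theorem}

\head{Angular measures with densities}
Call a class $\cA$ of subsets of $\Sp$ \emph{tame} if it is a definable family in the real exponential field. This means that its members are described by one formula with finitely many real parameters, built from polynomials, $\exp$, inequalities, logical connectives and quantifiers. Examples are the rectangles $\{\theta:\theta_j\le x_j\text{ for all }j\}$, the spherical caps, and the polytopes with a bounded number of facets.

For $G\subseteq\{1,\ldots,d\}$, the open face $\Sp_G:=\{\theta:\theta_j>0\Leftrightarrow j\in G\}$ is identified with $V_G:=\{v\in\R^G:\sum_jv_j=0\}$ by centring the vector $(\log\theta_j)_{j\in G}$. In these log-ratio coordinates, familiar from compositional data analysis, $e^a$ acts as translation by $\bar a$, the orthogonal projection of $(a_j)_{j\in G}$ on $V_G$. With $e_j$ the $j$th unit vector, put, for $\psi:V_G\to\R$,
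\[
\|\psi\|_{(j)}:=\int_{V_G\cap\,\bar e_j^\perp}\sup_{u\in\R}|\psi(v+u\bar e_j)|\d v,\qquad \|\psi\|_\circ:=\int_{V_G}|\psi|+\sum_{j\in G}\|\psi\|_{(j)}.
\]
If $G$ has two elements, $\|\cdot\|_{(j)}$ is the supremum norm. Consider the following condition, which leaves the atoms at the vertices unrestricted.
\begin{enumerate}[label=(D)]
\item On each face $\Sp_G$ other than a vertex, $\Phi$ has a continuous density $\varphi_G$ with respect to Lebesgue measure on $V_G$, which vanishes at infinity and satisfies $\|\varphi_G\|_\circ<\infty$.
\end{enumerate}
Write $\Sp^\circ$ and $\varphi$ for $\Sp_G$ and $\varphi_G$ when $G=\{1,\ldots,d\}$. If $(1/Z_1,\ldots,1/Z_d)$ has a density $c$, a change of variables gives
\begin{equation}
\label{eq:phit}
\nu_n(\mathrm{d}r,\mathrm{d}v)=\varphi^{k/(nr)}(v)\,\frac{\mathrm{d}r}{r^2}\d v,\qquad \varphi^t:=\sqrt d\;x_1\cdots x_d\;t^{d-1}c(tx),\quad x_j:=1/\theta_j .
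\end{equation}

\begin{proposition}[Tame classes]
\label{prop:tame}
Let $\cF=\cA$ be tame, and take equality in \eqref{eq:osc}. Then Assumption~\ref{ass:ent} holds. Furthermore:
\begin{enumerate}[label=(\alph*),nosep]
\item Condition~(D) implies Assumption~\ref{ass:smooth}.
\item If $\Phi$ is concentrated on $\Sp^\circ$, with density $\varphi$, and $\|\varphi^t-\varphi\|_\circ\to0$ as $t\downarrow0$, then Assumption~\ref{ass:bias} holds for every intermediate sequence.
\item Suppose that all sets in $\cA$ lie in one compact subset of $\Sp^\circ$, and that $t^{d-1}c(t\,\cdot)$ converges locally uniformly on $(0,\infty)^d$ to a continuous function. Then Assumptions~\ref{ass:smooth} and~\ref{ass:bias} hold for every intermediate sequence.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:tame}. It also identifies $\mu_{A,j}$ when $A\cap\Sp_G$ has a piecewise smooth boundary in $V_G$, with outer unit normal $\mathbf{n}^G$ and surface measure $\sigma_G$:
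\begin{equation}
\label{eq:mu}
\mathrm{d}\mu_{A,j}=-\sum_{G\ni j,\ G\ne\{j\}}\varphi_G\,\mathbf{n}^G_j\d\sigma_G .
\end{equation}

Continuous densities satisfy (D) as soon as $\varphi_G\le C(\min_{j\in G}\theta_j)^\gamma$ for some $\gamma>0$. This allows the density with respect to surface measure on $\Sp$ to be unbounded. It covers the logistic model with any $\alpha\in(0,1)$ and the Dirichlet model with any $\alpha_j>0$, for which, respectively,
\[
\varphi\propto\prod_j\theta_j^{-1/\alpha}\Bigl(\sum_j\theta_j^{-1/\alpha}\Bigr)^{\alpha-d}
\qquad\text{and}\qquad
\varphi\propto\prod_j\theta_j^{\alpha_j}\Bigl(\sum_j\alpha_j\theta_j\Bigr)^{-1-\sum_j\alpha_j}.
\]
It also covers the nondegenerate H\"usler--Reiss model, in which $\theta_1\varphi$ is a Gaussian density on $V_{\{1,\ldots,d\}}$.

For $d=2$ and no atoms at the endpoints, (D) is the same as \eqref{eq:LS}, and on arcs $E_n$ is the process $E_{n,p}$ of \cite{LS}; see Appendix~\ref{app:biv}. By \eqref{eq:beta}, Theorem~\ref{thm:main} therefore contains their expansion.\footnote{The bias condition of \cite{LS} is stated at the level $k/n$ but used in their proof at a level $Mk/n$. We read it at such a level, with any $M>2^{1/p}$. This makes no difference under bounds of power type, such as those in \cite[Assumption~2]{LS2}.}

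\head{Differentiable integrands}
For moments of $\Phi$, no density is needed. The next result applies, for instance, to the discrete angular measures of max-linear models.

\begin{corollary}[Differentiable integrands]
\label{cor:smooth}
Let $p<\infty$ and let $\cF$ be a finite set of $C^1$ functions of $s(z)$. Suppose that the bounded Lipschitz distance between $\Phi_t$ and $\Phi$ is $\oh(\kappa)$, uniformly in $t\le2k/n$. Then Theorem~\ref{thm:main} holds, with centring $\Phi$ and with $\mathrm{d}\mu_{f,j}=z_j\partial_jf\d\Phi$.
\end{corollary}

\begin{proof}
By linearity we may suppose that $0\le f\le1$. Take the constant oscillation bounds $f_{a,\eps}:=C\eps$. Since $f_a$ is Lipschitz in $a$, Assumption~\ref{ass:ent} holds. Assumption~\ref{ass:smooth} follows from Taylor's formula. Assumption~\ref{ass:bias} follows from \eqref{eq:beta}, because the functions in $g\cF^+$ are uniformly Lipschitz.
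\end{proof}

\head{A necessary and sufficient condition}
For polytopes we can say how much smoothness is really needed. A \emph{half-space} is a subset of $\Sp$ of the form $\{c\cdot z>0\}$ or $\{c\cdot z\ge0\}$, with $c\in\R^d$. Let $\cP_m$ be the class of intersections of $m$ half-spaces, and let $\cP_m(K):=\{A\in\cP_m:A\subseteq K\}$.

\begin{theorem}[Characterization of weak convergence]
\label{thm:iff}
Let $O$ be a relatively open subset of $\Sp$, possibly $\Sp$ itself. Suppose that $\sqrt k\,\beta_n(\cP_m(K))\to0$ for all $m$ and all compact $K\subseteq O$. Consider the following statements, each required for all such $m$ and $K$.
\begin{enumerate}[label=(\roman*),nosep]
\item The map $a\mapsto(\Phi(e^aA))_{A\in\cP_m(K)}$ from $\R^d$ to $\ell^\infty(\cP_m(K))$ is differentiable at $0$.
\item Assumptions~\ref{ass:ent}--\ref{ass:bias} hold for $\cP_m(K)$, with $\delta_n=0$ and suitable oscillation bounds, so that $\sqrt k(\hPhi-\Phi)$ has the expansion and the Gaussian limit of Theorem~\ref{thm:main}.
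\item The sequence $\sqrt k(\hPhi-\Phi)$ is asymptotically tight in $\ell^\infty(\cP_m(K))$.
\end{enumerate}
Then (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). If $\Phi$ is not concentrated on a hyperplane through the origin, and no point of $O$ has two vanishing coordinates, the three statements are equivalent.
\end{theorem}

The proof is in Appendix~\ref{app:iff}. The equivalence applies to $O=\Sp^\circ$ in every dimension, and to $O=\Sp$ in dimension two. The latter case gives the following result, proved in Appendix~\ref{app:biv}.

\begin{corollary}[The bivariate smoothness assumption is necessary]
\label{cor:biv}
Let $d=2$. Suppose that $\Phi$ is not a point mass and that $\sqrt k\,\beta_n(\cP_2)\to0$. The process $\sqrt k(\hPhi-\Phi)(\arctan(z_1/z_2)\le\vartheta)$ has a tight weak limit in $\ell^\infty([0,\pi/2])$ if and only if \eqref{eq:LS} holds.
\end{corollary}

Neither of the two extra hypotheses in Theorem~\ref{thm:iff} can be omitted. If $X_1=\cdots=X_d$, then $\hPhi$ and $\Phi$ are point masses at the same place whose weights differ by at most $1/k$, so (iii) holds and (i) fails. For the second hypothesis, Appendix~\ref{app:ex} proves the following.

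\begin{proposition}[Two vanishing coordinates]
\label{prop:ex}
For $d=3$ and $O=\Sp$, there are a distribution and an intermediate sequence satisfying the bias condition of Theorem~\ref{thm:iff}, with $\Phi$ absolutely continuous, for which (iii) holds and (i) fails.
\end{proposition}

The reason is that $B_j(0)=0$, so that ranks hardly affect the ratio of two coordinates that are both small. Near such points we have sufficient conditions but no exact criterion.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Almost surely there are no ties, and then $1/\widehat Y_{ij}=\tnu(z_j\ge Y_{ij})$. Since $\nu_n(z_j\ge y)=1/y$ for $y\ge k/n$, this gives the identity on which the proof rests:
\begin{equation}
\label{eq:mult}
\widehat Y_{ij}=\frac{Y_{ij}}{1+\kappa B_{jn}(Y_{ij})}.
\end{equation}

\head{Outline of the proof}
Section~\ref{sec:weak} collects the empirical process results that we need. In Section~\ref{sec:terms}, we split the effect of \eqref{eq:mult} into a change of angle, a change of radius, and their interaction. The idea of framing the random perturbation between deterministic ones comes from \cite{EHP,ES}, and a tolerance that grows with the radius appears in \cite{CJLSS}. Here we first use tightness to replace $B_n$ by one of finitely many continuous functions. On small cells, the perturbation is then close to a constant rescaling $e^{\kappa a}$. As $B_j$ is continuous at zero, this remains true up to the boundary of $\Sp$, and the boundaries of the indexing sets never have to be parametrized.

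\subsection{Weak convergence of the tail empirical processes}
\label{sec:weak}

Because the margins are standardized,
\begin{equation}
\label{eq:mass}
1/\rho\le\nu_n(r\ge\rho)\le d^2/\rho,\qquad\rho\ge k/n .
\end{equation}

\begin{lemma}
\label{lem:max}
Let $\cH$ be a uniformly bounded class of functions on $\Sp$ with finite uniform entropy integral $\cJ$. There is a constant $C$ with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item For $\rho\ge1/2$ and every interval $I\subseteq[\rho,\infty)$, we have $\EE\sup_{\phi\in\cH}|W_n(\1_I\phi)|\le C\rho^{-1/2}$.
\item If $I_n\subseteq[1/2,\infty)$ and $\cH_n\subseteq\cH$ satisfy $\limsup_n\sup_{\phi\in\cH_n}\nu_n(\1_{I_n}\phi^2)<\delta^2<1$, then $\limsup_n\EE\sup_{\phi\in\cH_n}|W_n(\1_{I_n}\phi)|\le C\cJ(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $W_n=\sqrt{n/k}\,\mathbb G_n$, where $\mathbb G_n$ is the empirical process of the $Y_i$. Let $P$ be their law. For a class with envelope $F$ and entropy integral $\cJ$ relative to $F$, the expected supremum of $|\mathbb G_n|$ is at most a universal multiple of $\cJ(1)\|F\|_{P,2}$ \cite[Theorem~2.14.1]{VW}. If $F\le1$ and all second moments are less than $\delta^2PF^2$, it is at most a universal multiple of
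\[
\cJ(\delta)\Bigl(1+\frac{\cJ(\delta)}{\delta^2\sqrt n\|F\|_{P,2}}\Bigr)\|F\|_{P,2}
\]
by \cite[Theorem~2.1]{VW11}. After scaling $\cH$, apply these bounds with $F=\1_{[\rho,\infty)}$ and $F=\1_{[1/2,\infty)}$, respectively, and use \eqref{eq:mass}. In the second case, $\sqrt n\|F\|_{P,2}\ge\sqrt k\to\infty$.
\end{proof}

\begin{lemma}
\label{lem:thin}
Suppose that Assumptions~\ref{ass:ent}, \ref{ass:smooth}(a) and~\ref{ass:bias} hold. Let $g$ be smooth, and let the intervals $I_n\subseteq[r_0,\infty)$ and the numbers $\eps_n\in(0,\eps_0]\cup\{1\}$ satisfy $\eps_n\nu_{-1}(I_n)=\Oh(\kappa)$. Then
\[
\sup_{\phi\in\cF_{\eps_n}}\sqrt k\,\bigl|\tnu(\1_{I_n}g\phi)-\nu_{-1}(I_n)\Phi(g\phi)\bigr|=\oh_{\PP}(1).
\]
\end{lemma}

\begin{proof}
Summing Assumption~\ref{ass:bias} over $q$ gives $(\nu_n-\nu)(\1_{I_n}g\phi)=\oh(\kappa)$ uniformly in $\phi$. Each $|\phi|$ is bounded by a member of $\cF_{\eps_n}$ whose $\Phi$-integral is at most $(L\vee d)\eps_n$. The case $g=1$ thus yields $\sup_\phi\nu_n(\1_{I_n}|\phi|)=\Oh(\kappa)$. Lemma~\ref{lem:max}(b), with $\delta\downarrow0$, now shows that $\sup_\phi|W_n(\1_{I_n}g\phi)|=\oh_{\PP}(1)$.
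\end{proof}

Let $\DD$ be the space of Borel functions $h:[0,\infty)\to\R^d$ with
\[
\|h\|_*:=\max_j\sup_{y\ge0}\frac{|h_j(y)|}{(1\vee y)^{2/3}}<\infty .
\]
Let $\DD_0$ be the separable closed subspace of continuous $h$ with $h(0)=0$ and $h(y)=\oh(y^{2/3})$ as $y\to\infty$. For a vector $z$, write $h(z):=(h_j(z_j))_{j=1}^d$. Then $|h(z)|\le\|h\|_*(1\vee r)^{2/3}$, and, under Assumption~\ref{ass:smooth},
\begin{equation}
\label{eq:Dbound}
\sup_{f\in\cF}|D_f(h)|\le(3dL+d)\|h\|_* .
\end{equation}

\begin{lemma}
\label{lem:weak}
We have $B_n\wc B$ in $\DD$, and $B\in\DD_0$ almost surely. Under Assumptions~\ref{ass:ent} and~\ref{ass:bias}, this holds jointly with $W_n(\1_{[1,\infty)}\,\cdot)\wc W(\1_{[1,\infty)}\,\cdot)$ in $\ell^\infty(\cF)$, and the limit is tight.
\end{lemma}

\begin{proof}
By \cite[Proposition~2]{LS}, for $0<\gamma<1/2<\gamma'$, the process $w_{jn}(x)/(x^\gamma\vee x^{\gamma'})$ converges weakly in $\ell^\infty([0,\infty))$ to a Brownian motion divided by the same weight. The choice $(\gamma,\gamma')=(1/3,1)$ and $x=1/y$ gives asymptotic tightness of $B_n$ in $\DD$. Brownian paths lie in $\DD_0$.

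For smooth $g$, expanding the square and using Assumption~\ref{ass:bias} gives
\begin{equation}
\label{eq:L2}
\sup_{f\in\cF}\bigl|\Phi_{k/n}((f-g)^2)-\Phi((f-g)^2)\bigr|\to0 .
\end{equation}
By Assumption~\ref{ass:ent}, $\cF$ has a finite $\delta$-net $(f^l)$ in $L_2(\Phi)$. Choose smooth functions $g^l$ within distance $\delta$ of the $f^l$. By \eqref{eq:L2} with $g=g^l$, the $L_2(\Phi_{k/n})$-distance from $f$ to its net point is at most $3\delta+\oh(1)$, uniformly in $f$. Lemma~\ref{lem:max}, applied to $\cF$ and $\cF-\cF$, then gives asymptotic tightness in $\ell^\infty(\cF)$.

Finally, the summands of $W_n$ are $\Oh(\kappa)$, so Lindeberg's theorem gives convergence of the finite-dimensional distributions once the covariances converge. For the functions $\1\{z_j\ge y\}$ and $\1_{[1,\infty)}g$, with $g$ smooth, they converge by regular variation. By \eqref{eq:L2}, this extends to the functions $\1_{[1,\infty)}f$.
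\end{proof}

\subsection{Asymptotic expansions of the angular, radial and mixed terms}
\label{sec:terms}

Define $\xi_{jn}(y):=-\kappa^{-1}\log(1+\kappa B_{jn}(y))$ if $y\le k^{2/3}$ and $\kappa|B_{jn}(y)|\le1/2$, and $\xi_{jn}(y):=-B_{jn}(y)$ otherwise. For $y\le k^{2/3}$, we have $\kappa|B_{jn}(y)|\le k^{-1/18}\|B_n\|_*$. Hence
\begin{equation}
\label{eq:xi}
\|\xi_n+B_n\|_*\le k^{-1/18}\|B_n\|_*^2=\oh_{\PP}(1).
\end{equation}
Put $\hat z:=e^{\kappa\xi_n(z)}z$ and $\Delta(z):=\1\{\|\hat z\|\ge1\}-\1\{r\ge1\}$. By \eqref{eq:mult}, with probability tending to one, the map $z\mapsto\hat z$ sends $Y_i$ to $\widehat Y_i$ whenever $\|Y_i\|\le k^{2/3}$. By \eqref{eq:mass}, there are only $\Oh_{\PP}(k^{1/3})$ other observations. Let $\bnu$ be the restriction of $\sqrt k\,\tnu$ to $\{r\le k^{2/3}\}$. Uniformly over all $f:\Sp\to[0,1]$, we obtain
\begin{equation}
\label{eq:dec}
T_n(f):=\sqrt k\bigl(\hPhi(f)-\Phi_{k/n}(f)\bigr)-W_n(\1_{[1,\infty)}f)=\sum_{i=1}^3T_{n,i}(f)+\oh_{\PP}(1),
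\end{equation}
where the \emph{angular}, \emph{radial} and \emph{mixed} terms are
\begin{gather*}
T_{n,1}(f):=\int_{r\ge1}\{f(\hat z)-f(z)\}\d\bnu,\qquad T_{n,2}(f):=\int f\Delta\d\bnu,\\
T_{n,3}(f):=\int\{f(\hat z)-f(z)\}\,\Delta(z)\d\bnu .
\end{gather*}

Fix $h\in\DD_0$ and $\eta\in(0,1)$, and put
\[
\Omega_n:=\{\|\xi_n-h\|_*<\eta\},\qquad M:=\|h\|_*+1 .
\]
Write $U_n\approx U_n'$ if $\PP[\Omega_n\cap\{\sup_f|U_n(f)-U_n'(f)|>C\eta\}]\to0$ for a constant $C$ that depends on neither $h$ nor $\eta$. We will show that
\begin{equation}
\label{eq:goal}
T_{n,1}(f)\approx D_{f,1}(h),\qquad T_{n,2}(f)\approx D_{f,2}(h),\qquad T_{n,3}(f)\approx0 .
\end{equation}
In proving this, we work on $\Omega_n$ with $n$ large. All remainders are uniform in $f\in\cF$.

\head{The angular term}
Fix an integer $q_0\ge2$ and put $r_1:=2^{q_0}r_0$. We first bound the contribution of $\{r\ge r_1\}$. On $J_q$ we have $\kappa|\xi_n(z)|\le\eps_{n,q}:=\kappa M2^{2(q+1)/3}$. If $J_q$ meets $[0,k^{2/3}]$, then $\eps_{n,q}\le3Mk^{-1/18}\le\eps_0$, and so $|f(\hat z)-f(z)|\le f_{0,\eps_{n,q}}(z)$. Let $\zeta_{n,q}:=\sup_{\phi\in\cF^+}|W_n(\1_{J_q}\phi)|$. By Assumptions~\ref{ass:smooth}(a) and~\ref{ass:bias}, the contribution is at most
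\begin{equation}
\label{eq:far}
\sum_{q\ge q_0}\Bigl\{(L+\delta_n)M2^{2(q+1)/3}2^{-q}+\sqrt k\,b_{n,q}+\zeta_{n,q}\Bigr\}\le CM2^{-q_0/3}+\oh(1)+\sum_{q\ge q_0}\zeta_{n,q}.
\end{equation}
By Lemma~\ref{lem:max}(a), the last sum has expectation at most $C2^{-q_0/2}$.

Next, the map $(r,\theta)\mapsto h(r\theta)$ is uniformly continuous on $[1,r_1]\times\Sp$. Choose a finite partition of $[1,r_1)$ into intervals $I_u$ with $\sup I_u\le2\inf I_u$, a finite smooth partition of unity $(g_l)$ on $\Sp$, and vectors $a^{ul}\in\R^d$, such that $|h(r\theta)-a^{ul}|\le\eta$ on $I_u\times\supp g_l$. On that cell, $|\xi_n(z)-a^{ul}|\le\eta_u:=2\eta(\sup I_u)^{2/3}$, and therefore
\begin{equation}
\label{eq:frame}
|f(\hat z)-f_{\kappa a^{ul}}(z)|\le f_{\kappa a^{ul},\kappa\eta_u}(z).
\end{equation}
We replace $f(\hat z)$ by $f_{\kappa a^{ul}}(z)$ on each cell. By Lemma~\ref{lem:thin}, and then Assumption~\ref{ass:smooth}(b) and~(a), the total error is at most
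\begin{align}
\sum_{u,l}\sqrt k\,\tnu\bigl(\1_{I_u}g_l\,f_{\kappa a^{ul},\kappa\eta_u}\bigr)
&=\sum_u\nu_{-1}(I_u)\sum_l\sqrt k\,\Phi\bigl(g_l\,f_{0,\kappa\eta_u}\bigr)+\oh_{\PP}(1)\nonumber\\
&\le L\sum_u\nu_{-1}(I_u)\,\eta_u+\oh_{\PP}(1)\le10L\eta+\oh_{\PP}(1).\label{eq:gap}
\end{align}
The last step uses $2\int_1^\infty(2r)^{2/3}r^{-2}\d r<10$. Note that the bound does not grow with the number of cells. By Lemma~\ref{lem:thin} and Assumption~\ref{ass:smooth}(c), the main part is
\begin{equation}
\label{eq:near}
\sum_{u,l}\sqrt k\,\tnu\bigl(\1_{I_u}g_l\,(f_{\kappa a^{ul}}-f)\bigr)=\sum_{u,l}\nu_{-1}(I_u)\sum_ja_j^{ul}\mu_{f,j}(g_l)+\oh_{\PP}(1).
\end{equation}
The sum on the right differs from $D_{f,1}(h)$ by at most $dL\eta+3dLMr_1^{-1/3}$. Together with \eqref{eq:far} and \eqref{eq:gap}, this gives
\[
\sup_f|T_{n,1}(f)-D_{f,1}(h)|\le C\eta+CM2^{-q_0/3}+\sum_{q\ge q_0}\zeta_{n,q}+\oh_{\PP}(1).
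\]
The left-hand side does not depend on $q_0$. Apply Markov's inequality, let $n\to\infty$ and then let $q_0\to\infty$ to get the first relation in \eqref{eq:goal}.

\head{The radial term}
Put $\rho_n(a,\theta):=\kappa^{-1}\log\|e^{\kappa a}\theta\|$. This function vanishes at $a=0$ and is $1$-Lipschitz in $a$, and
\[
\log\|\hat z\|=\log r+\kappa\rho_n(\xi_n(z),\theta).
\]
If $\Delta(z)\ne0$ and $r\le k^{2/3}$, then $|\log r|\le\kappa M(1\vee r)^{2/3}\le Mk^{-1/18}$. Thus $r\le2$, and using the first inequality again we find
\begin{equation}
\label{eq:strip}
r\in I_n^*:=[e^{-2M\kappa},e^{2M\kappa}].
\end{equation}

Let $\psi(\theta):=\sum_j\pi_j(\theta)h_j(\theta_j)$. Outside the closed set $\TT$, the function $\psi$ is continuous and bounded by $M$, and $\rho_n(h(\theta),\theta)\to\psi(\theta)$ locally uniformly. Since $\cF$ is totally bounded in $L_1(\Phi)$, Assumption~\ref{ass:smooth}(d) provides a neighbourhood $V$ of $\TT$ with $\sup_f\Phi(f\1_V)\le\eta/M$. Choose a new finite smooth partition of unity $g_0,g_1,\ldots$ and constants $c_l\in[-M,M]$ such that $\supp g_0\subseteq V$ and, for $l\ge1$, the support of $g_l$ avoids $\TT$ and $|\psi-c_l|\le\eta$ on it. If $p<\infty$, take $g_0=0$.

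For $r\in I_n^*$, we have $|\xi_n(z)-h(\theta)|\le2\eta$. If also $\theta\in\supp g_l$ with $l\ge1$, then $|\rho_n(\xi_n(z),\theta)-c_l|\le4\eta$. For such $\theta$ and all $r\le k^{2/3}$, it follows that
\[
\bigl|\Delta(z)-\bigl(\1\{\log r\ge-\kappa c_l\}-\1\{r\ge1\}\bigr)\bigr|\le\1\{|\log r+\kappa c_l|\le4\eta\kappa\}.
\]
The intervals involved have $\nu_{-1}$-measure $\Oh(\kappa)$. Lemma~\ref{lem:thin} with $\eps_n=1$ gives
\[
\Bigl|\int g_lf\Delta\d\bnu-c_l\Phi(g_lf)\Bigr|\le8\eta\,\Phi(g_lf)+\oh_{\PP}(1),\qquad l\ge1 .
\]
By \eqref{eq:strip} and the same lemma, $|\int g_0f\Delta\d\bnu|\le4M\Phi(g_0f)+\oh_{\PP}(1)\le4\eta+\oh_{\PP}(1)$. Finally, $\sum_{l\ge1}c_l\Phi(g_lf)$ is within $(d+1)\eta$ of $\Phi(f\psi)=D_{f,2}(h)$. This proves the second relation in \eqref{eq:goal}.

\head{The mixed term}
By \eqref{eq:strip}, Lemma~\ref{lem:thin} and Assumption~\ref{ass:smooth}(a),
\[
|T_{n,3}(f)|\le\sqrt k\,\tnu(\1_{I_n^*}f_{0,2M\kappa})\le2ML\,\nu_{-1}(I_n^*)+\oh_{\PP}(1)=\oh_{\PP}(1).
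\]

\head{Conclusion of the proof of Theorem~\ref{thm:main}}
Let $\eta,\gamma\in(0,1)$. As $\DD_0$ is separable, finitely many open balls of radius $\eta$, with centres in $\DD_0$, together contain $-B$ with probability greater than $1-\gamma$. By Lemma~\ref{lem:weak}, \eqref{eq:xi} and the portmanteau theorem, they contain $\xi_n$ with probability greater than $1-\gamma$ for large $n$. Apply \eqref{eq:goal} at each centre and use \eqref{eq:Dbound} to obtain
\[
\limsup_{n\to\infty}\PP\Bigl[\sup_f|T_n(f)-D_f(\xi_n)|>C\eta\Bigr]\le\gamma .
\]
Since $\eta$ and $\gamma$ are arbitrary, \eqref{eq:xi} gives $T_n(f)=-D_f(B_n)+\oh_{\PP}(1)$ uniformly in $f$, which is the expansion. Weak convergence follows from Lemma~\ref{lem:weak}, \eqref{eq:Dbound} and the continuous mapping theorem. If $\delta_n=0$, then $\sup_f|\Phi_{k/n}(f)-\Phi(f)|\le\sum_qb_{n,q}=\oh(\kappa)$. \qed

\newpage
\appendix
\numberwithin{equation}{section}
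\begin{center}\Huge\textbf{Supplement}\end{center}

Appendices~\ref{app:tame} and~\ref{app:iff} prove Proposition~\ref{prop:tame} and Theorem~\ref{thm:iff}. Appendix~\ref{app:biv} treats the bivariate case, and Appendix~\ref{app:ex} constructs the example of Proposition~\ref{prop:ex}.

\section{Proof of Proposition~\ref{prop:tame}}
\label{app:tame}

The real exponential field is o-minimal \cite{wilkie}. Consequently, definable sets are Borel, a definable family of sets is a Vapnik--Chervonenkis class, and in a definable family of subsets of $\R$ the number of connected components is bounded \cite[Chapters~3 and~5]{vdD}. The functions $f_a$ and $f_{a,\eps}$ are indicators of the members of definable families, so Assumption~\ref{ass:ent} holds.

For $A\in\cA$ and $\eps_1,\ldots,\eps_d\ge0$, let $A'$ be the set of $\theta$ such that $\1_A(e^b\theta)\ne\1_A(\theta)$ for some $b$ with $|b_j|\le\eps_j$ for all $j$. We claim that, for $G$ with at least two elements,
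\begin{equation}
\label{eq:dil}
\int_{A'\cap\Sp_G}|\psi|\d v\le C\sum_{j\in G}\eps_j\|\psi\|_{(j)},
\end{equation}
where $C$ depends on $\cA$ only. Put $A_0:=A\cap\Sp_G$ and $A_j:=\bigcup_{|u|\le\eps_j}(A_{j-1}+u\bar e_j)$. The intersections of $A_{j-1}$ with the lines of direction $\bar e_j$ form a definable family, so each consists of at most $N$ intervals, with $N$ depending on $\cA$ only. Each such line therefore meets $A_j\setminus A_{j-1}$ in a set of length at most $2N\eps_j$. By Fubini's theorem, the bound \eqref{eq:dil} holds for the integral over $A_d\setminus A_0$. The same argument for the complement of $A$ covers the rest of $A'\cap\Sp_G$.

The norms are translation invariant, so \eqref{eq:dil} implies
\begin{equation}
\label{eq:dil2}
\int_{V_G}|\phi\psi|\d v\le C\eps\|\psi\|_\circ,\qquad\phi\in\cF_\eps,\quad\eps\in(0,\eps_0]\cup\{1\}.
\end{equation}

\head{Part (a)}
At the vertices, $f_a=f$ and $f_{a,\eps}=0$. Hence \eqref{eq:dil2} gives Assumption~\ref{ass:smooth}(a). The set $\TT$ contains no vertex and is Lebesgue null in every other face, which gives (d).

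Let $g\in C(\Sp)$. The function $g\varphi_G$ lies in the $\|\cdot\|_\circ$-closure of $C_c^\infty(V_G)$. Indeed, (D) and dominated convergence allow us to cut it off outside a large ball, after which we can mollify. By \eqref{eq:dil2}, the linear functionals
\[
\psi\mapsto\eps^{-1}\int\psi\,(f_{\eps a,\eps}-f_{0,\eps})\d v\qquad\text{and}\qquad\psi\mapsto\eps^{-1}\int\psi\,(f_{\eps a}-f)\d v
\]
are bounded uniformly in $f$ and small $\eps$. It thus suffices to show that they converge, uniformly in $f$, for $\psi\in C_c^\infty(V_G)$. The first one equals $\eps^{-1}\int f_{0,\eps}\{\psi(\cdot-\eps\bar a)-\psi\}\d v$, which is $\Oh(\eps)$ by \eqref{eq:dil2}. The second one equals
\[
\eps^{-1}\int f\,\{\psi(\cdot-\eps\bar a)-\psi\}\d v=-\int f\;\bar a\cdot\nabla\psi\d v+\Oh(\eps).
\]
Summing over $G$ proves (b), and shows that $\eps^{-1}\Phi(g(f_{\eps a}-f))$ converges uniformly in $f$. The limit is linear in $a$ and in $g$, and is bounded by $L|a|\sup|g|$. The Riesz representation theorem gives the measures in (c). Formula \eqref{eq:mu} follows from the divergence theorem.

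\head{Part (b)}
By \eqref{eq:phit} and \eqref{eq:dil2}, Assumption~\ref{ass:bias} holds with $b_{n,q}=0$ and
\[
\delta_n=C\sup|g|\sup_{t\le2k/n}\|\varphi^t-\varphi\|_\circ .
\]

\head{Part (c)}
All functions in $\cF^+$ vanish outside one compact subset of $\Sp^\circ$. On $\Sp^\circ$, the functions $\varphi^t$ converge locally uniformly to a continuous function, which by \eqref{eq:phit} is a density of $\Phi$ there. Multiply all densities by a continuous, compactly supported function that equals one on that subset, and argue as in (a) and (b). \qed

\section{Proof of Theorem~\ref{thm:iff}}
\label{app:iff}

\head{Smooth functions as mixtures of polytopes}
If $g\in C^\infty(\R^{d-1})$ is supported in the interior of a cube $[x,x']$, then
\[
g(s)=\int_{[x,x']}\1\{u\le s\le x'\}\,\partial_1\cdots\partial_{d-1}g(u)\d u .
\]
A box in the coordinates $s(z)$ belongs to $\cP_{2d}$. Using a partition of unity, we can thus write every smooth $g$ with compact support in $O$ as
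\begin{equation}
\label{eq:mix}
g=\int\1_Q\d\tau(Q),
\end{equation}
where $\tau$ is a finite signed measure on boxes contained in one compact subset of $O$. The bias condition of the theorem then gives
\begin{equation}
\label{eq:biasg}
\sqrt k\,\beta_n(g\cP_m)\to0\qquad\text{for all }m .
\end{equation}

\head{Oscillation bounds}
We say that a half-space $H$ with coefficients $c$ has sign $\sigma\in\{-1,1\}^d$ if $\sigma_jc_j\ge0$ for all $j$. Write $H_a:=(\1_H)_a$. This is the indicator of another half-space of sign $\sigma$, and it is nondecreasing in each $\sigma_ja_j$.

Given a compact $K\subseteq O$, choose a smooth $\chi:\Sp\to[0,1]$ with compact support in $O$ that equals one near $K$. Let $f\in\cP_m(K)$ be the indicator of $H^1\cap\cdots\cap H^m$, where $H^l$ has sign $\sigma^l$. If $\eps_0$ is small, then
\begin{equation}
\label{eq:slab}
f_{a,\eps}:=\chi\sum_{l=1}^m\bigl(H^l_{a+\eps\sigma^l}-H^l_{a-\eps\sigma^l}\bigr)
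\end{equation}
satisfies \eqref{eq:osc}. With this choice, Assumption~\ref{ass:ent} holds because $\cP_m$ is a Vapnik--Chervonenkis class. Assumption~\ref{ass:bias} holds with $\delta_n=0$, by \eqref{eq:biasg} applied to $g\chi$. Parts (a) and (d) of Assumption~\ref{ass:smooth} hold as soon as
\begin{equation}
\label{eq:mink}
\sup_H\Phi\bigl(\chi\,(H_{\eps\sigma}-H_0)\bigr)=\Oh(\eps),\qquad\eps\downarrow0,
\end{equation}
for every $\sigma$, the supremum being over the half-spaces of sign $\sigma$. For (d), take $H=\{z_i>z_j\}$ and note that $H_{\eps\sigma}-H_0=1$ on $\{z_i=z_j>0\}$.

\head{Proof that (i) implies (ii)}
Let $g$ be smooth with compact support in $O$, and let $f$ range over all of $\cP_m$. By (i) and \eqref{eq:mix}, the map $a\mapsto\Phi((gf)_a)$ is differentiable at $0$, uniformly in $f$ and with a uniformly bounded derivative. Further, $g_{\eps a}=g+\eps\dot g+\Oh(\eps^2)$, where $\dot g:=\sum_ja_jz_j\partial_jg$ is again smooth with compact support in $O$. Therefore
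\[
\Phi\bigl(g(f_{\eps a}-f)\bigr)=\Phi((gf)_{\eps a})-\Phi(gf)-\eps\,\Phi(\dot gf_{\eps a})+\Oh(\eps^2).
\]
In particular, the left-hand side is $\Oh(\eps)$. Applying this fact to $\dot g$, we may replace $\Phi(\dot gf_{\eps a})$ by $\Phi(\dot gf)$. Hence, uniformly in $f\in\cP_m$,
\begin{equation}
\label{eq:lin}
\Phi\bigl(g(f_{\eps a}-f)\bigr)=\eps\,a\cdot\ell_f(g)+\oh(\eps),
\end{equation}
for vectors $\ell_f(g)$ that are linear in $g$ and bounded in $f$. Taking $g=\chi$ gives \eqref{eq:mink}.

Now let $f\in\cP_m(K)$ and let $g$ be any smooth function. Apply \eqref{eq:lin} to $g\chi$, to the half-spaces $H^l$, and to the vectors $a\pm\sigma^l$. This gives
\[
\Phi(gf_{\eps a,\eps})=2\eps\sum_l\sigma^l\cdot\ell_{H^l}(g\chi)+\oh(\eps).
\]
The leading term does not depend on $a$, so Assumption~\ref{ass:smooth}(b) holds for $g$. Since $f_{\eps a}-f=\chi(f_{\eps a}-f)$ for small $\eps$, \eqref{eq:lin} also gives the limit in (c). By (a), both statements extend to continuous $g$ by uniform approximation, and the Riesz theorem supplies $\mu_{f,j}$. This proves (ii), which implies (iii).

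\head{The support of the marginal processes}
For the converse, we use the fact that the ranks imitate any prescribed perturbation with positive probability.

\begin{lemma}
\label{lem:supp}
If $\Phi$ is not concentrated on a hyperplane through the origin, then $\liminf_n\PP[\|\xi_n-h\|_*<\eta]>0$ for all $h\in\DD_0$ and $\eta>0$.
\end{lemma}

\begin{proof}
Since $\xi_n\wc-B$, it suffices to show that the law of $B$ has support $\DD_0$. The support of a centred Gaussian law on a separable Banach space is a closed linear subspace \cite[Theorem~3.6.1]{bogachev}. By the Hahn--Banach theorem, we must show that a continuous linear functional that vanishes almost surely at $B$ is zero.

Such a functional has the form $h\mapsto\sum_j\int h_j\d m_j$, for signed measures $m_j$ on $(0,\infty)$ with $\int(1\vee y)^{2/3}\d|m_j|<\infty$. Its variance at $B$ is $\int\{\sum_j\psi_j(z_j)\}^2\d\nu$, where $\psi_j(x):=\int_{(0,x]}y\d m_j(y)$. Thus, for $\Phi$-almost every $\theta$, we have $\sum_j\psi_j(r\theta_j)=0$ for almost every $r$. Integrating against $ur^{-u-1}\d r$, with $u\in(1/3,1)$, gives
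\[
\sum_j\theta_j^u\int y^{1-u}\d m_j(y)=0\qquad\text{for $\Phi$-almost every $\theta$}.
\]
By hypothesis, the Gram matrix of $\theta_1^u,\ldots,\theta_d^u$ in $L_2(\Phi)$ is invertible for $u=1$, hence for $u$ near one. So $\int y^{1-u}\d m_j$ vanishes on an interval and, by analyticity, on the strip $1/3<\operatorname{Re}u<1$. Uniqueness of the Mellin transform gives $m_j=0$.
\end{proof}

\head{Proof that (iii) implies (i)}
By (iii), Lemma~\ref{lem:weak} and the bias condition, the process $T_n$ in \eqref{eq:dec} is asymptotically tight on every $\cP_m(K)$. The open sets $O_i:=\{\theta\in O:\theta_j>0\text{ for all }j\ne i\}$ cover $O$. A fine grid of half-open boxes cuts each $A\in\cP_m(K)$ into a fixed number of disjoint members of $\cP_{m+2d}$, each lying in a fixed compact subset of some $O_i$. We may therefore assume that $K\subseteq O_i$. Choose $\chi$ with support in $O_i$, and $\delta>0$ such that $\theta_j\ge\delta$ on $\supp\chi$ for all $j\ne i$.

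For $a\in\R^d$, define $h^a\in\DD_0$ by $h^a_j(y):=(a_j-a_i)\min(y/\delta,1)$. Then
\begin{equation}
\label{eq:ha}
h^a(r\theta)=a-a_i\one\qquad\text{for }r\ge1,\ \theta\in\supp\chi .
\end{equation}

\emph{Step 1: proof of \eqref{eq:mink}.}
Fix $\sigma$, and let $\omega(\eps)$ be the supremum in \eqref{eq:mink}. The family of half-spaces of sign $\sigma$ is invariant under rescaling, so $\omega$ is nondecreasing and subadditive. Let $r_1=2^{q_0}r_0$, with $q_0$ to be chosen, and consider the event $\Omega_n$ for $h=h^{2\sigma}$ and $\eta=r_1^{-2/3}$. Put
\[
U_n(H):=\int_{r\ge1}\chi(z)\{\1_H(\hat z)-\1_H(z)\}\d\bnu .
\]
On $\Omega_n$ we have $|\chi(\hat z)-\chi(z)|\le CM\kappa(1\vee r)^{2/3}$. By \eqref{eq:dec} and \eqref{eq:strip},
\[
|U_n(H)-T_n(\chi\1_H)|\le CM\int_{r\ge1/2}r^{2/3}\d\tnu+\sqrt k\,\tnu(\1_{I_n^*}\chi)+\oh_{\PP}(1).
\]
The first two terms on the right have bounded expectations, by \eqref{eq:mass} and \eqref{eq:biasg}. Also $\sup_H|T_n(\chi\1_H)|=\Oh_{\PP}(1)$, by \eqref{eq:mix} and tightness. Hence $\sup_HU_n(H)\le\Oh_{\PP}(1)$ on $\Omega_n$.

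For a lower bound, \eqref{eq:ha} and monotonicity give $\1_H(\hat z)\ge H_{\kappa(2-\eta r^{2/3})\sigma}(z)$ for $r\ge1$ and $\theta\in\supp\chi$. The right-hand side is at least $H_{\kappa\sigma}(z)$ if $r<r_1$, and at least $H_{-\kappa2^{2(q+1)/3}\sigma}(z)$ if $r\in J_q$. Insert these bounds into $U_n(H)$. Replacing $\tnu$ by $\nu$ then costs $\Oh_{\PP}(1)$ in total, by Lemma~\ref{lem:max}(a) and \eqref{eq:biasg}. Since $\omega(x\kappa)\le2x\,\omega(\kappa)$ for $x\ge1$, we find that, on $\Omega_n$,
\[
\sup_HU_n(H)\ge\Bigl(1-\frac1{r_1}-\sum_{q\ge q_0}2^{1-q}\,2^{2(q+1)/3}\Bigr)\frac{\omega(\kappa)}{\kappa}-\Oh_{\PP}(1).
\]
Choose $q_0$ so that the bracket exceeds $1/2$. By Lemma~\ref{lem:supp}, $\liminf_n\PP[\Omega_n]>0$, so the deterministic sequence $\omega(\kappa)/\kappa$ is bounded. Letting $n\to\infty$ in $\omega(\eps)\le\lceil\eps/\kappa\rceil\,\omega(\kappa)$ proves \eqref{eq:mink}.

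\emph{Step 2: compactness of the difference quotients.}
For $\cF=\cP_m(K)$, all hypotheses of Theorem~\ref{thm:main} now hold, except possibly Assumption~\ref{ass:smooth}(b) and~(c). These two were used only in \eqref{eq:gap} and \eqref{eq:near}. Fix $a$, take $h=h^a$ and any $\eta\in(0,1)$, and put
\[
d_n(f):=\kappa^{-1}\Phi(f_{\kappa a}-f).
\]
Inequality \eqref{eq:frame} now holds on all of $I_u\times\Sp$ with $a^{ul}=a$. On $\supp\chi$ this follows from \eqref{eq:ha}, and elsewhere its left-hand side is zero for large $n$. We can thus use the trivial partition of unity. Then \eqref{eq:gap} follows from Assumption~\ref{ass:smooth}(a) alone, and by Lemma~\ref{lem:thin} the left-hand side of \eqref{eq:near} is $(1-1/r_1)d_n(f)+\oh_{\PP}(1)$. As $|d_n(f)|\le L|a|$, the arguments of Section~\ref{sec:terms} give
\[
T_n(f)\approx d_n(f)+D_{f,2}(h^a).
\]
By asymptotic tightness, there is a compact subset of $\ell^\infty(\cF)$ whose $\eta$-neighbourhood contains $T_n$, for large $n$, with probability at least $1-\frac12\liminf_n\PP[\Omega_n]$. This event meets the one on which the last approximation holds. Hence, for all large $n$, the deterministic function $d_n$ lies within $(C+1)\eta$ of a fixed compact set. Since $\eta$ is arbitrary, $(d_n)$ is relatively compact in $\ell^\infty(\cF)$.

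\emph{Step 3: differentiability.}
We finish with a standard argument from the theory of operator semigroups. Apply Steps~1 and~2 to a compact neighbourhood $K'\subseteq O_i$ of $K$, and pass to a subsequence along which $d_n\to d_\infty$ uniformly on $\cP_m(K')$. For $f\in\cP_m(K)$ and $b$ near $0$, we have $f_b\in\cP_m(K')$. By Step~1, the maps $b\mapsto\Phi(f_b)$ are Lipschitz, uniformly in $f$. So the maps $b\mapsto d_n(f_b)$ are equicontinuous for each $n$, and by uniform convergence so are the maps $b\mapsto d_\infty(f_b)$. For small $x$,
\[
\int_0^xd_n(f_{b+ua})\d u=\frac1\kappa\int_x^{x+\kappa}\Phi(f_{b+ua})\d u-\frac1\kappa\int_0^\kappa\Phi(f_{b+ua})\d u .
\]
In the limit, $\Phi(f_{b+xa})-\Phi(f_b)=\int_0^xd_\infty(f_{b+ua})\d u$. Taking $a=e_1,\ldots,e_d$, we see that the maps $b\mapsto\Phi(f_b)$ have uniformly bounded, equicontinuous partial derivatives near $0$. This implies (i). \qed

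\head{Mass on lower-dimensional faces}
The bias condition of Theorem~\ref{thm:iff} forces $\Phi(O\setminus\Sp^\circ)=0$, because $\nu_n$ does not charge the faces. Theorem~\ref{thm:main} has no such restriction. Suppose that (D) holds, and let $\cF\subseteq\cP_m$ consist of polytopes whose coefficient vectors lie in a compact subset of $(\R\setminus\{0\})^d$. Proposition~\ref{prop:tame}(a) gives (i) for $O=\Sp$. The derivation of Assumption~\ref{ass:smooth} from (i) did not use the bias condition, so that assumption holds for \eqref{eq:slab} with $\chi=1$.

The bounding hyperplanes contain no face and are therefore $\Phi$-null. By extracting convergent subsequences of coefficient vectors and of functions $g$, we see that $\Phi_t(g\phi)\to\Phi(g\phi)$ uniformly over $\phi\in\cF^+$ and over $g$ in the bounded Lipschitz unit ball. By \eqref{eq:beta}, Theorem~\ref{thm:main} applies whenever $k$ grows slowly enough, whatever the masses of the faces.

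\section{The bivariate case}
\label{app:biv}

Let $d=2$, and suppose that $\Phi$ has no atoms at the endpoints. Use the coordinate $u=\log(z_1/z_2)$, on which $e^a$ acts as translation by $a_1-a_2$. The density $\varphi^*$ of $\Phi$ in this coordinate and the density $\lambda$ of $\Lambda$ determine each other through
\[
\varphi^*(\log(y/x))=\|(x,y)\|\,\lambda(x,y).
\]
Thus \eqref{eq:LS} holds if and only if $\varphi^*$ is continuous with finite limits at $\pm\infty$. These limits must be zero, by integrability. So \eqref{eq:LS} is equivalent to (D).

\head{Identification of the expansion}
Let $A=\{z_1\le\tau z_2\}$, with $\tau=\tan\vartheta\in(0,\infty)$, and put $x_p:=\|(1,1/\tau)\|$. By \eqref{eq:mu}, $\mu_{A,2}=-\mu_{A,1}$ is a point mass of size $\varphi^*(\log\tau)=\tau x_p\lambda(1,\tau)$ at $(1/x_p,1/(\tau x_p))$. The substitution $x=x_p/r$ gives
\[
-D_{A,1}(B_n)=\int_0^{x_p}\lambda(x,\tau x)\{\tau w_{1n}(x)-w_{2n}(\tau x)\}\d x .
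\]
For $p<\infty$, parametrize $\Sp$ by $\theta=(1/x,1/y)$, with $y=y_p(x)$ solving $x^{-p}+y^{-p}=1$. Then $y_p'(x)=-(y/x)^{p+1}$ and $\mathrm{d}\Phi=y^{p+1}\lambda(x,y)\d x$, so that
\[
-D_{A,2}(B_n)=\int_{x_p}^\infty\lambda(x,y_p(x))\{y_p'(x)w_{1n}(x)-w_{2n}(y_p(x))\}\d x .
\]
For $p=\infty$, we get $-D_{A,2}(B_n)=-\sum_jw_{jn}(1)\,\Phi(A\cap\{\theta_j=1\})$. These are the terms of $E_{n,p}(\vartheta)$ in \cite[Theorem~2]{LS}.

\head{Proof of Corollary~\ref{cor:biv}}
The bias condition excludes atoms at the endpoints. For $m\ge2$, the class $\cP_m$ consists of all intervals of $\Sp$. The process indexed by intervals is obtained from the one in the corollary by taking differences of values and left limits, so the two are asymptotically tight together. By Theorem~\ref{thm:iff} with $O=\Sp$, it remains to show that (i) is equivalent to (D).

Proposition~\ref{prop:tame}(a) shows that (D) implies (i). Conversely, under (i), the distribution function of $u$ under $\Phi$ is differentiable, uniformly on $\R$. Its derivative $\varphi^*$ is a uniform limit of uniformly continuous difference quotients. Being uniformly continuous and integrable, it vanishes at infinity. \qed

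\section{Proof of Proposition~\ref{prop:ex}}
\label{app:ex}

\head{Construction}
Use the coordinates $u=\log(\theta_1/\theta_2)$ and $v=\log(\theta_2/\theta_3)$ on $\Sp^\circ$. Let $b\ge0$ be a $C^\infty$ function supported in $[-1/4,1/4]$, with $b(0)>0$. Let $\Phi$ have density
\[
\psi_0+\sum_{l\ge l_0}\psi_l,\qquad\psi_l(u,v):=l\,b(l^4u)\,b(v+l).
\]
The bumps $\psi_l$ have mass $\Oh(l^{-3})$ and accumulate only at the vertex $e_3$. The function $\psi_0\in C_c^\infty$ is chosen so that $\Phi(\theta_j)=1$ for all $j$. For large $l_0$, a positive combination of three fixed bumps, one near each vertex, achieves this. By Fatou's lemma, $\eps^{-1}\Phi(0<u\le\eps)\to\infty$ as $\eps\downarrow0$. Hence (i) fails at the half-space $\{z_1\le z_2\}$.

Let the law of $X$ be the restriction of $\nu=\nu_{-1}\otimes\Phi$ to $\{r\ge\Phi(\Sp)\}$. Then $\PP[X_j>x]=1/x$ for $x\ge3$, so $\nu_n=\nu$ on $\{\min_jz_j>3k/n\}$. Both measures have standardized margins, and $\nu$ does not charge the faces. Therefore $|\nu_n-\nu|(r\ge\rho)\to0$ as $k/n\to0$, for every $\rho>0$. Let $k$ grow so slowly that $|\nu_n-\nu|(r\ge1/2)=\oh(\kappa)$. By \eqref{eq:beta}, all bias conditions hold. In view of Lemma~\ref{lem:weak}, it remains to prove that $T_n$ is asymptotically tight on $\cP_m$.

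\head{Asymptotic tightness}
Put $Q_l:=\{z_2\ge e^{-l-1/2}z_3\}$, and write $T_n(A)=T_n(A\cap Q_l)+T_n(A\setminus Q_l)$. The compact set $Q_l$ has a neighbourhood that meets only finitely many bumps. The proof of Proposition~\ref{prop:tame}(a) thus applies to $\cP_{m+1}(Q_l)$. By Theorem~\ref{thm:main}, the first term is asymptotically tight for each $l$.

For the second term, let $A\in\cP_{m+1}$ be disjoint from $Q_l$. Let $A^{[\eps]}$ be the set of $\theta$ such that $\1_A(e^a\theta)\ne\1_A(\theta)$ for some $a$ with $|a_j|\le\eps\theta_j^{1/3}$ for all $j$. These sets belong to a tame class. For $\eps\le1/8$ and $l$ large, only the bumps $\psi_{l'}$ with $l'>l$ meet $A\cup A^{[\eps]}$. On the support of $\psi_{l'}$ we have $\theta_1,\theta_2\le2e^{-l'}$. Moreover,
\[
\|\psi_{l'}\|_{(1)}+\|\psi_{l'}\|_{(2)}=\Oh(l'),\qquad\|\psi_{l'}\|_{(3)}=\Oh(l'^{-3}),
\]
the latter because rescaling $z_3$ leaves $u$ unchanged. By \eqref{eq:dil}, with $C$ independent of $l$,
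\[
\Phi(A^{[\eps]})\le C\eps\sum_{l'>l}\bigl(l'e^{-l'/3}+l'^{-3}\bigr)\le C\eps\,l^{-2},\qquad\Phi(A)\le Cl^{-2}.
\]

We have $|\xi_{jn}|\le2|B_{jn}|$. Apply \cite[Proposition~2]{LS} with exponents $1/3$ and $2/3$. Given $\gamma>0$, there is an $M$ such that, for large $n$ and with probability at least $1-\gamma$, we have $|\xi_{jn}(y)|\le M(y^{1/3}\vee y^{2/3})$ for all $j$ and $y$. On that event, $|\xi_{jn}(r\theta_j)|\le M(1\vee r)^{2/3}\theta_j^{1/3}$. With $\eps_{n,q}$ and $I_n^*$ as in Section~\ref{sec:terms}, it follows that
\[
|T_n(A)|\le\sum_q\sqrt k\,\tnu\bigl(\1_{J_q}\1_{A^{[\eps_{n,q}]}}\bigr)+\sqrt k\,\tnu(\1_{I_n^*}\1_A)+\oh_{\PP}(1),
\]
where the sum is over the $q\ge0$ such that $J_q$ meets $[0,k^{2/3}]$.

Replacing $\tnu$ by $\nu$ changes the right-hand side by $\oh_{\PP}(1)$, uniformly in $A$. This follows from the total variation bound, from Lemma~\ref{lem:max}(b) for each single term, and from Lemma~\ref{lem:max}(a) for the tail of the sum. Hence, on the event above, $\sup_A|T_n(A)|\le CMl^{-2}+\oh_{\PP}(1)$.

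Since $l$ is arbitrary, $T_n$ is approximated in probability, uniformly on $\cP_m$ and to any accuracy, by asymptotically tight sequences. By the finite-partition criterion \cite[Theorem~1.5.6]{VW}, it is itself asymptotically tight. \qed

\end{document}
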